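\documentclass{article}
\usepackage{amssymb,amsthm,mathtools,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\db}[1]{\frac{\dd #1}{2\pi\ii}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\gd}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\rx}{\mathrm{x}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\rf}{\mathrm{f}}
\newcommand{\rp}{\mathrm{p}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\tp}{^{\mathsf{T}}}
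\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A short proof of Liu's formulas for the geodesic in directed last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For directed last passage percolation with exponential weights, Z.~Liu computed the joint law of a point of the geodesic and the passage times on its two sides, both at finite size and in the KPZ scaling limit. We give a short and self-contained proof of both results. The finite size formula comes from rank one perturbations of an $N\times N$ determinant, and the limit follows by dominated convergence.
\end{abstract}

\section{Introduction}

Passage times in the solvable models of the Kardar--Parisi--Zhang (KPZ) class have explicit laws, at one point \cite{BDJ99,Joh00} and at several times \cite{Joh19,BL19,Liu22a}. Exact results on the maximizing paths are scarcer. The law of the free endpoint of a point-to-line geodesic was found in \cite{MQR13,Sch12}. The law of an interior point of a point-to-point geodesic was found by Liu \cite{Liu22b}. His result answered a question of Dauvergne, Ortmann and Vir\'ag \cite{DOV22}, and it is the starting point of \cite{Liu22c,LMT25}.

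The proof in \cite{Liu22b}, which is the only one we know of, is long. It begins in the geometric model and uses a summation identity from the periodic TASEP \cite{BL19}. It then cancels a boundary kernel and evaluates a sum of perturbed Cauchy determinants by a lengthy computation. Finally it turns contour integrals into sums over Bethe roots and back again, by extending two summation theorems of \cite{Liu22a}.

We prove the two theorems of \cite{Liu22b} without any of these steps. Our tools are residues, Cauchy's determinant formula, the Cauchy--Binet formula and Hadamard's inequality. The main point is that Liu's series, with its extra factor $H$ removed, is a block determinant that can be evaluated for almost arbitrary weight functions. Varying the weight functions then produces $H$. The ideas that we take from \cite{Liu22b} and from other work are identified in Sections~\ref{sec:outline} and~\ref{sec:asymptotics}.

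\bigskip

Let $\omega(\br)$, $\br\in\mathbb{Z}^2$, be independent exponential variables of mean one. Write $L_{\mathbf p}(\mathbf q)$ for the largest value of $\sum_{\br\in\pi}\omega(\br)$ among up/right lattice paths $\pi$ from $\mathbf p$ to $\mathbf q$. The maximizing path is almost surely unique and is called the geodesic. We denote the geodesic from $(1,1)$ to $(M,N)$ by $\gd$.

\subsection{Finite time joint probabilities}

\begin{thm}[{\cite[Theorem 1.1]{Liu22b}}]
\label{thm:finite}
Let $1\le m\le M-1$ and $1\le n\le N$, and put $\br=(m,n)$, $\br'=(m+1,n)$. For all intervals $I_1,I_2\subset(0,\infty)$,
\begin{equation}
\label{eq:main}
\prob\left(\br,\br'\in\gd,\ L_{(1,1)}(\br)\in I_1,\ L_{\br'}(M,N)\in I_2\right)=\int_{I_1}\int_{I_2}p(s_1,s_2;m,n,M,N)\,\dd s_2\,\dd s_1,
\end{equation}
with $p$ given by~\eqref{eq:p}. For $\br'=(m,n+1)$, where $1\le m\le M$ and $1\le n\le N-1$, the same is true with the density $p(s_1,s_2;n,m,N,M)$.
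\end{thm}

\subsection{The density function $p(s_1,s_2;m,n,M,N)$}

For vectors $W,W'$ and a function $f$, set $\Delta(W)=\prod_{i<j}(w_j-w_i)$, $\Delta(W;W')=\prod_{i,j}(w_i-w'_j)$ and $f(W)=\prod_if(w_i)$. Let $z\neq0,1$. Three nested counterclockwise contours $\Sigma_\inn,\Sigma,\Sigma_\out$, listed from the inside, define two complex measures
\begin{equation}
\label{eq:mu}
\int F\,\dd\mu=\frac1{1-z}\int_{\Sigma_\inn}F(w)\db{w}-\frac z{1-z}\int_{\Sigma_\out}F(w)\db{w},\qquad
\int F\,\dd\nu=\int_\Sigma F(w)\db{w}.
\end{equation}
They agree on functions that are analytic between $\Sigma_\inn$ and $\Sigma_\out$. Let $\mu_\LL,\nu_\LL$ come from a triple $\Sigma_{\LL,\inn},\Sigma_\LL,\Sigma_{\LL,\out}$ around $-1$, and $\mu_\RR,\nu_\RR$ from a triple $\Sigma_{\RR,\inn},\Sigma_\RR,\Sigma_{\RR,\out}$ around $0$, where the two outermost contours bound disjoint closed regions.

Put $(m_1,n_1)=(m,n)$, $(m_2,n_2)=(M-m,N-n)$ and
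\[
f_\ell(w)=f_\ell(w;s_\ell)=(w+1)^{-m_\ell}w^{n_\ell}e^{s_\ell w},\qquad\ell=1,2.
\]
For $U^{(\ell)},V^{(\ell)}\in\mathbb{C}^{k_\ell}$ define
\[
\cC=\prod_{\ell=1}^2\frac{\Delta(U^{(\ell)})^2\Delta(V^{(\ell)})^2}{\Delta(U^{(\ell)};V^{(\ell)})^2}\cdot\frac{\Delta(U^{(1)};V^{(2)})\Delta(V^{(1)};U^{(2)})}{\Delta(U^{(1)};U^{(2)})\Delta(V^{(1)};V^{(2)})},
\qquad
\Pi=\prod_{i=1}^{k_1}\frac{v_i^{(1)}}{u_i^{(1)}}\prod_{i=1}^{k_2}\frac{u_i^{(2)}}{v_i^{(2)}},
\]
\begin{equation}
\label{eq:H}
S_r=\sum_{\ell=1}^2(-1)^{\ell-1}\sum_{i=1}^{k_\ell}\left((u_i^{(\ell)})^r-(v_i^{(\ell)})^r\right),
\qquad
H=\frac{S_1^2-S_2}2+\frac{S_1^2+S_2}2\,\Pi.
\end{equation}
For a function $h$ of these variables, let
\begin{equation}
\label{eq:T}
\begin{split}
T_{k_1,k_2}[h]=\Big(1-\frac1z\Big)^{k_1}(1-z)^{k_2}\int h\,\cC\,&\frac{f_1(U^{(1)})f_2(U^{(2)})}{f_1(V^{(1)})f_2(V^{(2)})}\\
&\times\prod_{i=1}^{k_1}\dd\mu_\LL(u_i^{(1)})\,\dd\mu_\RR(v_i^{(1)})\prod_{i=1}^{k_2}\dd\nu_\LL(u_i^{(2)})\,\dd\nu_\RR(v_i^{(2)}).
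\end{split}
\end{equation}
Liu's density is
\begin{equation}
\label{eq:p}
p(s_1,s_2;m,n,M,N)=\oint_{|z|=1/2}\frac{\dd z}{2\pi\ii(1-z)^2}\sum_{k_1,k_2\ge1}\frac{T_{k_1,k_2}[H]}{(k_1!\,k_2!)^2}.
\end{equation}
We will see that the sum is finite. Each term depends only on how the contours are nested, and is rational in $z$ with no finite poles other than $0$ and $1$.

\subsection{Limiting joint distribution}

Fix $\alpha>0$ and $\gamma\in(0,1)$. We write the KPZ scaling in terms of
\begin{equation}
\label{eq:delta}
\delta=\alpha^{1/6}(1+\sqrt\alpha)^{-1/3}N^{-1/3},\qquad\kappa=\frac{\delta}{1+\sqrt\alpha}.
\end{equation}
Let $d(\mathbf p,\mathbf q)=(\sqrt{q_1-p_1}+\sqrt{q_2-p_2})^2$. If $\gd$ meets a set, its last point in the set is called the exit point.

\begin{thm}[{\cite[Theorem 1.3]{Liu22b}}]
\label{thm:limit}
Let $x_1>x_1'$, $x_2<x_2'$ and $\rt_1,\rt_2$ be real numbers, and let $M=\lfloor\alpha N\rfloor$. For each $N$, let $\pi$ be any up/left lattice path
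\[
\text{from }\ \left(\lfloor\alpha(\gamma N+x_1\delta^{-2})\rfloor,\lfloor\gamma N+x_2\delta^{-2}\rfloor\right)\ \text{ to }\ \left(\lfloor\alpha(\gamma N+x'_1\delta^{-2})\rfloor,\lfloor\gamma N+x'_2\delta^{-2}\rfloor\right).
\]
Consider the event that $\gd$ meets $\pi$, and that the exit point $\br$ and its successor $\br_+$ on $\gd$ satisfy
\begin{equation}
\label{eq:thresholds}
L_{(1,1)}(\br)\ge d((1,1),\br)+\rt_1/\kappa,\qquad L_{\br_+}(M,N)\ge d(\br_+,(M,N))+\rt_2/\kappa.
\end{equation}
As $N\to\infty$, the probability of this event tends to
\begin{equation}
\label{eq:limit}
\int_{x_2-x_1}^{x_2'-x_1'}\int_{\rt_1}^\infty\int_{\rt_2}^\infty\rp(\rs_1,\rs_2,\rx;\gamma)\,\dd\rs_2\,\dd\rs_1\,\dd\rx,
\end{equation}
where $\rp$ is defined in Section~\ref{sec:limit_density}.
\end{thm}

\subsection{The limiting density function $\rp(\rs_1,\rs_2,\rx;\gamma)$}
\label{sec:limit_density}

Put $(\gamma_1,\chi_1)=(\gamma,\rx)$, $(\gamma_2,\chi_2)=(1-\gamma,-\rx)$ and
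\[
\rf_\ell(\zeta)=\rf_\ell(\zeta;\rs_\ell)=\exp\left(-\frac{\gamma_\ell}3\zeta^3-\frac{\chi_\ell}2\zeta^2+\Big(\rs_\ell-\frac{\rx^2}{4\gamma_\ell}\Big)\zeta\right).
\]
In the limit the variables $u,v$ are renamed $\xi,\eta$, and $S_r$ is renamed $\rS_r$. Let
\[
\rH=\tfrac1{12}\rS_1^4+\tfrac14\rS_2^2-\tfrac13\rS_1\rS_3.
\]
The function $\rp$ is given by~\eqref{eq:T} and~\eqref{eq:p}, with $\rf_\ell$ in place of $f_\ell$, with $(-1)^{k_1+k_2}\rH$ in place of $H$, and with the following contours, all oriented upwards. The left contours are the wedges $-c'+e^{\pm2\pi\ii/3}\mathbb{R}_{\ge0}$ and the right contours are the wedges $c'+e^{\pm\pi\ii/3}\mathbb{R}_{\ge0}$. Here $c'=c,\,c+1,\,c+2$ for the ``out'', middle and ``in'' contour respectively, and $c>0$. By Cauchy's theorem, other disjoint contours in the same order and with the same directions at infinity give the same value. Convergence of the series follows from~\eqref{eq:domination} below.

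The substitution $(\xi,\eta)\mapsto(-\eta,-\xi)$ preserves the measures, $\cC$ and $\rH$, and it changes $\rx$ to $-\rx$ in $\rf_\ell(\xi)/\rf_\ell(\eta)$. Hence $\rp$ is even in $\rx$, as noted in \cite{Liu22b}.

\section{Finite time formulas and proof of Theorem~\ref{thm:finite}}

\subsection{Outline of the proof}
\label{sec:outline}

Transposing the lattice exchanges the two cases of the theorem, so we take $\br'=(m+1,n)$. In this section the six contours around $-1$ and $0$ are circles of radius less than $1/2$ centered at these points. The unlabelled contours $\Sigma_\inn,\Sigma,\Sigma_\out$ are the circles $|w|=2,3,4$, and $\mu,\nu$ are their measures~\eqref{eq:mu}.

Fix $s_1,s_2>0$ and put $s=s_1+s_2$. For $k\in\mathbb{Z}$, $x\in\mathbb{R}$ and $1\le i,j\le N$, let
\[
\phi_{k,i}(w)=w^{k-i}(w+1)^{-m}e^{xw},\qquad\psi_{k,j}(w)=w^{j-k-1}(w+1)^{m-M}e^{(s-x)w}.
\]
Define column vectors $a_k(x)=[\int\phi_{k,i}\,\dd\nu]_i$ and $b_k(x)=[\int\psi_{k,j}\,\dd\nu]_j$, and $N\times N$ matrices
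\begin{align*}
A_k(x)&=\left[\int_{\Sigma_\out}\db{w_1}\int_\Sigma\db{w_2}\,\frac{\phi_{k,i}(w_1)\psi_{k,j}(w_2)}{w_1-w_2}\right]_{i,j},\\
B_k(x)&=\left[\int_{\Sigma_\inn}\db{w_1}\int_\Sigma\db{w_2}\,\frac{\phi_{k,i}(w_1)\psi_{k,j}(w_2)}{w_2-w_1}\right]_{i,j}.
\end{align*}
With a prime denoting $\dd/\dd x$, the integrands show that
\begin{equation}
\label{eq:relations}
a_k'=a_{k+1},\quad b_k'=-b_{k-1},\quad A_k'=-B_k'=a_kb_k\tp,\quad A_k-A_{k-1}=B_{k-1}-B_k=a_{k-1}b_k\tp.
\end{equation}
From now on an omitted argument is $x=s_1$. For an $N\times N$ matrix $P$, set
\[
\beta(P)=\det(P+a_nb_{n-1}\tp)-\det P.
\]

The proof has three steps. The first one contains all the probability.

\begin{prop}
\label{prop:1}
Equation~\eqref{eq:main} holds if $p$ is replaced by the coefficient of $z^{n-1}$ in $\beta(zA_{n-1}+B_n)$.
\end{prop}

The second step is an algebraic identity for the bilinear form
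\begin{equation}
\label{eq:form}
\langle F,G\rangle=(1-z)\iint\frac{F(w_1)G(w_2)}{w_2-w_1}\,\dd\mu(w_1)\,\dd\nu(w_2).
\end{equation}

\begin{prop}
\label{prop:2}
Let $0\le n_0\le N$. Let $g_1,g_2$ be meromorphic near the disc $|w|\le4$, with no zeros or poles outside $\{0,-1\}$, and suppose that $g_1=w^{n_0}(1+O(w))$ and $g_2=w^{N-n_0}(1+O(w))$ at $0$. Let $T^g_{k_1,k_2}$ be $T_{k_1,k_2}[1]$ with $g_1,g_2$ in place of $f_1,f_2$. Then $T^g_{k_1,k_2}=0$ when $\max(k_1,k_2)>N$, and
\[
\det\left[\langle w^{-i}g_1,w^{j-N-1}g_2\rangle\right]_{i,j=1}^N=z^{n_0}\sum_{k_1,k_2\ge0}\frac{T^g_{k_1,k_2}}{(k_1!\,k_2!)^2}.
\]
\end{prop}

The third step applies this identity twice. Write $D[h]=\sum_{k_1,k_2\ge0}T_{k_1,k_2}[h]/(k_1!\,k_2!)^2$.

\begin{prop}
\label{prop:3}
The sum $D[H]$ is finite, and $(1-z)^2\beta(zA_{n-1}+B_n)=z^nD[H]$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Propositions~\ref{prop:1} and~\ref{prop:3}, the density is the residue of $(1-z)^{-2}D[H]$ at $z=0$. This is~\eqref{eq:p}, provided that the terms with $k_1k_2=0$ contribute nothing. If $k_1=0$, there is no pole at $z=0$. If $k_2=0$, then $\mu_\LL,\mu_\RR$ can be replaced by $\nu_\LL,\nu_\RR$. The term is then a constant multiple of $(z-1)^{k_1-2}z^{-k_1}$, which has residue zero for $k_1\ge2$. For $(k_1,k_2)=(1,0)$ we have $H=-v(u-v)+u(u-v)v/u=0$.
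\end{proof}

Several ingredients have antecedents. In the first step, the cut along column $m$ and the integration leading to~\eqref{eq:q} are continuous versions of the opening of Liu's proof, and the removal of the terms with $k_1k_2=0$ is also his. The matrices $zA_k+B_k$ are exponential analogues of those in Johansson's two-time formula \cite[Section 3]{Joh19}, and~\eqref{eq:ODE} does the work of the summations by parts in \cite{Joh19} and of the identity in \cite[Section 5]{BL19}. In the second step, separating a triangular contribution of the pole at $0$ is a familiar route to a Fredholm determinant. It appears in \cite{Joh19}, and in \cite{BLL26,LT26} for matrices of single contour integrals. What we add is that the inverse of the triangular part is itself a block of the Cauchy matrix in Liu's series. In the third step, multiplication of a weight by $1-\varepsilon w$ is the Miwa shift \cite{Miw82} from the theory of tau functions.

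\subsection{Proof of Proposition~\ref{prop:1}}

Let $X_j=L_{(1,1)}(m,j)$ and $Y_j=L_{(m+1,j)}(M,N)$ for $1\le j\le N$. The next lemma is the exponential case of a formula of Johansson \cite{Joh10}, modelled on one of Warren \cite{War07}; see also \cite[Corollary 3.1]{JR22}. For completeness we prove it at the end of this subsection.

\begin{lm}
\label{lm:column}
The vector $X$ has density $\det[a_1(x_1),\dots,a_N(x_N)]$ on $0<x_1<\dots<x_N$.
\end{lm}

The vector $Y$ is independent of $X$. Rotate the lattice by $180^\circ$, apply the lemma with $M-m$ in place of $m$, and reverse the rows and the columns of the determinant. This shows that the density of $Y$ at $(s-y_1,\dots,s-y_N)$ is
\[
\det[b_0(y_1),\dots,b_{N-1}(y_N)],\qquad y_1<\dots<y_N<y_{N+1}:=s.
\]
Almost surely, $\br,\br'\in\gd$ exactly when $X_j+Y_j\le X_n+Y_n$ for all $j$. So the left side of~\eqref{eq:main} has a density $q(s_1,s_2)$, obtained by setting $x_n=y_n=s_1$ in the product of the two densities and integrating the other variables subject to $x_j\le y_j$.

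Integrate the $y_j$, $j\ne n$, in increasing order of $j$. The variable $y_j$ runs over $(x_j,y_{j+1})$, so column $j$ becomes $b_j(x_j)-b_j(y_{j+1})$. The second term can be dropped. For $j<N$ it repeats the next column, and $b_N(s)=0$ because its integrand is $O(w^{-2})$ at infinity. Therefore
\begin{equation}
\label{eq:q}
q=\int_{\substack{0<x_1<\dots<x_N<s\\x_n=s_1}}\det[a_j(x_j)]_{j=1}^N\,\det[b_{j-1_{j=n}}(x_j)]_{j=1}^N\prod_{j\ne n}\dd x_j.
\end{equation}

We evaluate this integral in the exterior algebra on $e_1,\dots,e_N,e_1',\dots,e_N'$. Identify a matrix $P$ with the two-form $\sum P_{ij}\,e_i\wedge e_j'$, and identify $e_1\wedge e_1'\wedge\dots\wedge e_N\wedge e_N'$ with $1$. Two-forms commute. With $P^{[r]}=P^{\wedge r}/r!$, we have $P^{[N]}=\det P$, and $P^{[r]}=0$ if $P$ has rank less than $r$. The product $ab\tp\wedge\hat a\hat b\tp$ vanishes if $a=\hat a$ or $b=\hat b$. In particular $\beta(P)=a_nb_{n-1}\tp\wedge P^{[N-1]}$. The integrand of~\eqref{eq:q} is
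\[
a_nb_{n-1}\tp\wedge\bigwedge_{j\ne n}a_j(x_j)b_j(x_j)\tp.
\]

By~\eqref{eq:relations}, the form $a_kb_k\tp$ annihilates both $A_k-A_{k-1}$ and $B_k-B_{k+1}$. Hence for $1\le k\le N$, with all terms evaluated at $x$,
\begin{equation}
\label{eq:ODE}
\frac{\dd}{\dd x}A_k^{[k]}=a_kb_k\tp\wedge A_{k-1}^{[k-1]},\qquad-\frac{\dd}{\dd x}B_k^{[N-k+1]}=a_kb_k\tp\wedge B_{k+1}^{[N-k]}.
\end{equation}
The rows $i\ge k$ of $A_k(0)$ and the columns $j\le k$ of $B_k(s)$ vanish, because the integrand is $O(w^{-2})$ in the variable on the larger circle. Thus $A_k(0)^{[k]}=0$ and $B_k(s)^{[N-k+1]}=0$. We can now use~\eqref{eq:ODE} to integrate $x_1,\dots,x_{n-1}$ in turn, and then $x_N,\dots,x_{n+1}$. This gives
\[
q=a_nb_{n-1}\tp\wedge A_{n-1}^{[n-1]}\wedge B_{n+1}^{[N-n]}.
\]
The first factor annihilates $B_n-B_{n+1}=a_nb_{n+1}\tp$, so $B_{n+1}$ may be replaced by $B_n$. By the binomial theorem, $q$ is the coefficient of $z^{n-1}$ in $a_nb_{n-1}\tp\wedge(zA_{n-1}+B_n)^{[N-1]}$. This proves Proposition~\ref{prop:1}.

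\begin{proof}[Proof of Lemma~\ref{lm:column}]
For $m=1$, add row $i+1$ to row $i$ for $i=1,\dots,N-1$ in turn. For $i<N$ the $(i,j)$ entry becomes $\int w^{j-i-1}e^{x_jw}\dd\nu$. The matrix is now lower triangular with diagonal $1,\dots,1,e^{-x_N}$, and $e^{-x_N}$ is indeed the density of $X$.

For the induction step, let $\tilde a_k$ be $a_k$ with $m+1$ in place of $m$. Then $\tilde a_k+\tilde a_k'=a_k$ as functions of $x$, and $\tilde a_1(0)=0$. Given $X=x$, the passage times to the next column have density $\prod_j\varrho_j(x_j)$ at $0=y_0<y_1<\dots<y_N$, where $\varrho_j(t)=e^{\max(t,y_{j-1})-y_j}1_{t<y_j}$. We claim that for $0\le t\le y_k$, in the exterior algebra of $\mathbb{C}^N$,
\[
\int_{0<x_1<\dots<x_k<t}\ \bigwedge_{j=1}^k\varrho_j(x_j)a_j(x_j)\,\dd x=e^{t-y_k}\bigwedge_{j=1}^k\tilde a_j(\min(t,y_j)).
\]
The case $k=N$, $t=y_N$ completes the induction on $m$. The case $k=0$ is trivial. For $k\ge1$ both sides vanish at $t=0$. By the claim for $k-1$ at the point $\min(t,y_{k-1})$, the derivative of the left side is
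\[
e^{t-y_k}\bigwedge_{j<k}\tilde a_j(\min(t,y_j))\wedge a_k(t).
\]
On the right side, the derivative of a factor with $j<k$ is zero if $t>y_j$, and equals the next factor if $t<y_j$. Since $\tilde a_k+\tilde a_k'=a_k$, the two derivatives agree.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:2}}

For $i\ge1$ and $j\le N$, put
\[
\phi_i=w^{-i}g_1,\qquad\phi_i^*=w^{i-1}/g_1,\qquad\psi_j=w^{j-N-1}g_2,\qquad\psi_j^*=w^{N-j}/g_2,
\]
\[
\Phi_i(v)=\int\frac{\phi_i(u)}{u-v}\,\dd\nu_\LL(u),\qquad\Psi_j(v)=\int\frac{\psi_j(u)}{u-v}\,\dd\nu_\LL(u).
\]
The last two functions are analytic in $|v|<1/2$. Write $\langle F,G\rangle_{\LL\RR}$ for~\eqref{eq:form} with the measures $\mu_\LL,\nu_\RR$, and similarly for the other three pairs of labels. In each of the two double integrals that make up~\eqref{eq:form}, contract the smaller circle first and the larger one second. The pole $w_1=w_2$ is never crossed, so
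\begin{equation}
\label{eq:split}
\langle\phi_i,\psi_j\rangle=\langle\phi_i,\psi_j\rangle_{\LL\LL}+\langle\phi_i,\psi_j\rangle_{\LL\RR}+\langle\phi_i,\psi_j\rangle_{\RR\LL}+\langle\phi_i,\psi_j\rangle_{\RR\RR}.
\end{equation}

\subsubsection{Step 1: The residue pairing}

Let $(F,G)$ be the residue of $FG$ at $0$. Split $F=F_-+F_+$ into its principal and regular parts at $0$, and let $\Theta F=F_-+zF_+$. For $w_2\in\Sigma_\RR$, the integral of $F(w_1)/(w_2-w_1)$ against $\dd w_1/2\pi\ii$ is $F_-(w_2)$ over $\Sigma_{\RR,\inn}$ and $-F_+(w_2)$ over $\Sigma_{\RR,\out}$. Consequently
\begin{equation}
\label{eq:RR}
\langle F,G\rangle_{\RR\RR}=(\Theta F,G)=(F_-,G_+)+z(F_+,G_-)=z(\Theta^{-1}G,F).
\end{equation}
From the definitions, $\langle\phi_i,\psi_j\rangle_{\LL\RR}=(z-1)(\Phi_i,\psi_j)$ and $\langle\phi_i,\psi_j\rangle_{\RR\LL}=(1-z)(\phi_i,\Psi_j)$. Since $\Phi_i$ and $\Psi_j$ are regular at $0$, we have $\Theta\Phi_i=z\Phi_i$, $(\Theta\phi_i,\Psi_j)=(\phi_i,\Psi_j)$ and $(\Phi_i,\Psi_j)=0$. So~\eqref{eq:split} becomes
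\begin{equation}
\label{eq:entry}
\langle\phi_i,\psi_j\rangle=\langle\phi_i,\psi_j\rangle_{\LL\LL}+\Big(\Theta\big(\phi_i+(1-z^{-1})\Phi_i\big),\ \psi_j+(1-z)\Psi_j\Big).
\end{equation}

Let $\cA$ be the space of germs analytic at $0$, and consider the $N$-dimensional spaces
\[
E=w^{n_0-N}\cA\big/w^{n_0}\cA,\qquad E'=w^{-n_0}\cA\big/w^{N-n_0}\cA.
\]
The residue pairing is well defined on $E\times E'$, and $\Theta$ acts invertibly on $E$. The leading term of $\phi_i$ and of $\psi_i^*$ is $w^{n_0-i}$, and that of $\phi_i^*$ and of $\psi_i$ is $w^{i-1-n_0}$. Hence $\phi_i,\psi_j^*,\Phi_i$ define elements of $E$, and $\phi_i^*,\psi_j,\Psi_j$ define elements of $E'$. Moreover
\begin{equation}
\label{eq:vanish}
\phi_i^*=0\text{ in }E'\text{ for }i>N,\qquad\psi_j^*=0\text{ in }E\text{ for }j<1.
\end{equation}
With indices in $\{1,\dots,N\}$, the families $(\phi_i)$ and $(\phi_i^*)$ are dual bases of $E$ and $E'$, and so are $(\psi_j^*)$ and $(\psi_j)$.

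Let $\sR=[(\Theta\phi_i,\psi_j)]_{i,j=1}^N$. The leading terms show that $\sR$ is lower triangular, with diagonal entry $z$ for $i\le n_0$ and $1$ for $i>n_0$. Since $\Theta\phi_i=\sum_j\sR_{ij}\psi_j^*$ in $E$, we conclude that
\begin{equation}
\label{eq:R}
\det\sR=z^{n_0},\qquad(\sR^{-1})_{ji}=(\Theta^{-1}\psi_j^*,\phi_i^*).
\end{equation}

\subsubsection{Step 2: Summing the series}

Write $\sC(W;W')=\det[1/(w_i-w'_j)]$. Cauchy's formula $\sC(W;W')=\prod_{i<j}(w_j-w_i)(w_i'-w_j')/\Delta(W;W')$ gives
\begin{equation}
\label{eq:cauchy}
\cC=\sC(U^{(1)};V^{(1)})\ \sC(V^{(2)};U^{(2)})\ \sC\big((U^{(1)},V^{(2)});(V^{(1)},U^{(2)})\big).
\end{equation}
On our contours $|v|<1/2<|u|$, so we have the uniformly convergent expansions
\[
\frac{g_1(u)}{g_1(v)}\frac1{u-v}=\sum_{i\ge1}\phi_i(u)\phi_i^*(v),\qquad\frac{g_2(u)}{g_2(v)}\frac1{v-u}=-\sum_{j\le N}\psi_j^*(v)\psi_j(u).
\]
By the Cauchy--Binet formula, the product of the $g$ factors and the first two determinants in~\eqref{eq:cauchy} is
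\[
(-1)^{k_2}\sum_{|I|=k_1,\ |J|=k_2}\det[\phi_i(u^{(1)}_r)]_{i\in I,r}\,\det[\phi_i^*(v^{(1)}_r)]_{i\in I,r}\,\det[\psi_j^*(v^{(2)}_r)]_{j\in J,r}\,\det[\psi_j(u^{(2)}_r)]_{j\in J,r}.
\]
The third determinant in~\eqref{eq:cauchy} is antisymmetric in each of the four groups of variables. Under the integral we may therefore replace the four determinants above by their diagonal products, at the price of a factor $(k_1!\,k_2!)^2$. Each variable belongs to one row or one column of the third determinant, which can now be integrated entry by entry. Absorb a factor $1-z^{-1}$ into each of its first $k_1$ columns and a factor $z-1$ into each of the others. We find that $T^g_{k_1,k_2}/(k_1!\,k_2!)^2$ is the sum, over $|I|=k_1$ and $|J|=k_2$, of the principal minors indexed by $I\sqcup J$ of
\[
K=\begin{pmatrix}K_{11}&K_{12}\\K_{21}&K_{22}\end{pmatrix}
=\begin{pmatrix}(1-z^{-1})(\Phi_i,\phi_{i'}^*)&\langle\phi_i,\psi_{j'}\rangle_{\LL\LL}\\[2pt]-z^{-1}\langle\phi_{i'}^*,\psi_j^*\rangle_{\RR\RR}&(1-z)(\psi_j^*,\Psi_{j'})\end{pmatrix}.
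\]
Here $i,j$ label rows and $i',j'$ label columns.

By~\eqref{eq:RR}, the entries of $K_{21}$ are $-(\Theta^{-1}\psi_j^*,\phi_{i'}^*)$. By~\eqref{eq:vanish}, the columns $i'>N$ and the rows $j<1$ of $K$ vanish. Thus only $I,J\subset\{1,\dots,N\}$ contribute, which proves the first assertion. Restrict all four blocks to these indices. The series is then the sum of all principal minors of $K$, which is $\det(1+K)$.

By~\eqref{eq:R}, $K_{21}=-\sR^{-1}$. Adding $(1+K_{11})\sR$ times the second block row of $1+K$ to the first clears the upper left block, and gives
\[
z^{n_0}\det(1+K)=\det\big(K_{12}+(1+K_{11})\,\sR\,(1+K_{22})\big).
\]
Row $i$ of $1+K_{11}$ lists the coordinates of $\phi_i+(1-z^{-1})\Phi_i$ in the basis $(\phi_{i'})$ of $E$. Column $j$ of $1+K_{22}$ lists the coordinates of $\psi_j+(1-z)\Psi_j$ in the basis $(\psi_{j'})$ of $E'$. So the $(i,j)$ entry of the matrix on the right is~\eqref{eq:entry}. This proves Proposition~\ref{prop:2}.

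\subsection{Proof of Proposition~\ref{prop:3}}

Let $\sM_k=zA_k+B_k=[\langle\phi_{k,i},\psi_{k,j}\rangle]_{i,j}$. For $|\varepsilon|<1/4$, apply Proposition~\ref{prop:2} with
\[
(g_1,g_2,n_0)=\Big((1-\varepsilon w)f_1,\ \frac{f_2}{1-\varepsilon w},\ n\Big)\qquad\text{and}\qquad\Big(\frac{f_1}{w(1-\varepsilon w)},\ w(1-\varepsilon w)f_2,\ n-1\Big).
\]
The two series are $D[\mathcal{E}]$ and $D[\Pi/\mathcal{E}]$, where $\mathcal{E}=\exp(-\sum_{r\ge1}\varepsilon^rS_r/r)$. To identify the two matrices, use
\[
\frac1{w_2-w_1}\,\frac{1-\varepsilon w_1}{1-\varepsilon w_2}=\frac1{w_2-w_1}+\frac{\varepsilon}{1-\varepsilon w_2},\qquad
\frac1{w_2-w_1}\,\frac{1-\varepsilon w_2}{1-\varepsilon w_1}=\frac1{w_2-w_1}-\frac{\varepsilon}{1-\varepsilon w_1}.
\]
We obtain
\begin{align*}
z^nD[\mathcal{E}]&=\det\left(\sM_n+(1-z)\,a_n(\varepsilon b_n+\varepsilon^2b_{n-1}+\cdots)\tp\right),\\
z^{n-1}D[\Pi/\mathcal{E}]&=\det\left(\sM_{n-1}-(1-z)(\varepsilon a_{n-1}+\varepsilon^2a_n+\cdots)\,b_{n-1}\tp\right).
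\end{align*}
The coefficient of $\varepsilon^2$ in $\mathcal{E}+\Pi/\mathcal{E}$ is exactly $H$. In particular $T_{k_1,k_2}[H]=0$ when $\max(k_1,k_2)>N$. Since $\det(P+ab\tp)-\det P$ is bilinear in $(a,b)$, comparing coefficients of $\varepsilon^2$ gives
\[
z^nD[H]=(1-z)\big(\beta(\sM_n)-z\beta(\sM_{n-1})\big).
\]
Put $P=zA_{n-1}+B_n$ and $Q=a_{n-1}b_n\tp$. By~\eqref{eq:relations}, $\sM_n=P+zQ$ and $\sM_{n-1}=P+Q$. As $Q$ has rank at most one, $t\mapsto\beta(P+tQ)$ is affine. Hence $\beta(P+zQ)-z\beta(P+Q)=(1-z)\beta(P)$, and Proposition~\ref{prop:3} follows.

\section{Asymptotic analysis and proof of Theorem~\ref{thm:limit}}
\label{sec:asymptotics}

As in \cite{Liu22b}, we find the asymptotics for one edge and then add up a Riemann sum. The use of~\eqref{eq:cauchy} with Hadamard's inequality is also taken from there. The analysis is shorter because on exact circles the integrand has a global Gaussian bound, so the contours need not be cut into pieces. The one-edge estimate in \cite{Liu22b} includes a rate of convergence. Theorem~\ref{thm:limit} neither states nor needs a rate, and we do not derive one.

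\begin{prop}
\label{prop:edge}
Consider any sequence of parameters along which $N\to\infty$,
\[
M=\alpha N+O(1),\qquad m=\gamma\alpha N+O(N^{2/3}),\qquad n=\gamma N+O(N^{2/3}),
\]
\[
\delta^2(n-m/\alpha)\to\rx,\qquad\kappa\left(t_\ell-(\sqrt{m_\ell}+\sqrt{n_\ell})^2\right)\to\rt_\ell\quad(\ell=1,2).
\]
Then
\[
\delta^{-2}\int_{t_1}^\infty\int_{t_2}^\infty p(s_1,s_2;m,n,M,N)\,\dd s_2\,\dd s_1\ \to\ \cP(\rx):=\int_{\rt_1}^\infty\int_{\rt_2}^\infty\rp(\rs_1,\rs_2,\rx;\gamma)\,\dd\rs_2\,\dd\rs_1.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For $\br=(m,n)\in\pi$ put $\rx(\br)=\delta^2(n-m/\alpha)$. The two values of $d$ in~\eqref{eq:thresholds} are $(\sqrt{m_\ell}+\sqrt{n_\ell})^2+O(1)$. The sequence in Proposition~\ref{prop:edge} is arbitrary, so $\cP$ is continuous by a diagonal argument, and the convergence is uniform over $\br\in\pi$ by compactness. By Theorem~\ref{thm:finite}, the probability that $\gd$ takes the rightward edge from $\br$ and~\eqref{eq:thresholds} holds is therefore
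\[
\delta^2\big(\cP(\rx(\br))+o(1)\big).
\]
Transposition replaces $(\alpha,N)$ by $(1/\alpha,M)$. Up to factors $1+o(1)$, it replaces $(\delta^2,\kappa,\rx)$ by $(\delta^2/\alpha,\kappa,-\rx)$. Since $\cP$ is even, the corresponding probability for the upward edge from $\br$ is $\alpha^{-1}\delta^2(\cP(\rx(\br))+o(1))$.

Two points of $\pi$ that lie on a common up/right path are joined by a straight segment of $\pi$. So $\gd$ cannot return to $\pi$ after leaving it, and the probability in the theorem is the sum of the above probabilities over the edges that leave $\pi$. Write $\pi=(\br_0,\dots,\br_J)$, where $J=O(\delta^{-2})$. If $\br_{j-1}\to\br_j$ is an up step, the rightward edge from $\br_j$ leaves $\pi$, and $\rx(\br_j)-\rx(\br_{j-1})=\delta^2$. If it is a left step, the upward edge from $\br_{j-1}$ leaves $\pi$, and $\rx(\br_j)-\rx(\br_{j-1})=\delta^2/\alpha$. The only other edges that leave $\pi$ are the rightward edge from $\br_0$ and the upward edge from $\br_J$, and they contribute $O(\delta^2)$. The probability is thus
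\[
\sum_{j=1}^J\cP(\rx(\br_j))\big(\rx(\br_j)-\rx(\br_{j-1})\big)+o(1).
\]
Since $\rx(\br_0)\to x_2-x_1$ and $\rx(\br_J)\to x_2'-x_1'$, this tends to~\eqref{eq:limit}.
\end{proof}

We turn to Proposition~\ref{prop:edge}. Let $w_c=-1/(1+\sqrt\alpha)$, and change every integration variable by
\[
w=w_c+\kappa\zeta,\qquad\text{so that}\qquad w=w_c(1-\delta\zeta),\quad1+w=(1+w_c)(1+\delta\zeta/\sqrt\alpha).
\]
Fix $c\ge1$ with $c\min(\gamma_1,\gamma_2)>|\rx|$, and let $c'$ run over $c,c+1,c+2$. For the left contours we take the circles centered at $w=-1$ through $\zeta=-c'$. For the right contours we take the circles centered at $w=0$ through $\zeta=c'$. In the $\zeta$-plane these six circles are at distance at least $1$ from each other. The left ones lie in $\re\zeta\le-1$ and the right ones in $\re\zeta\ge1$. Below, $N$ is large, $k=k_1+k_2$, and $C,\theta$ are positive constants independent of $N,k_1,k_2$.

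\begin{lm}
\label{lm:f}
The function $\tilde f_\ell(\zeta)=f_\ell(w;t_\ell)/f_\ell(w_c;t_\ell)$ tends to $\rf_\ell(\zeta;\rt_\ell)$ locally uniformly. Moreover $|\tilde f_\ell|\le Ce^{-\theta|\zeta|^2}$ on the left circles, and $|1/\tilde f_\ell|\le Ce^{-\theta|\zeta|^2}$ on the right circles.
\end{lm}

\begin{lm}
\label{lm:H}
In the variables $\zeta$, we have $(\kappa\delta)^{-2}H\to\rH$ locally uniformly. On the circles, $(\kappa\delta)^{-2}|H|\le C^k\rho^4$, where $\rho$ is the sum of the moduli of the $2k$ variables $\zeta$.
\end{lm}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
Put $s_\ell=t_\ell+\sigma_\ell/\kappa$. We need the limit of the integral of $(\kappa\delta)^{-2}p$ over $\sigma_1,\sigma_2\ge0$. The factor $\cC$ is translation invariant and homogeneous of degree $-2k$, so its scaling cancels the Jacobian of $w\mapsto\zeta$. In the variables $\zeta$, all entries of the determinants in~\eqref{eq:cauchy} have modulus at most $1$. Hadamard's inequality gives $|\cC|\le k^k\le(2e)^kk_1!\,k_2!$.

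The constants $f_\ell(w_c;s_\ell)$ cancel in~\eqref{eq:T}, so $f_\ell$ may be replaced by $\tilde f_\ell(\zeta)e^{\sigma_\ell\zeta}$. Since $k_1,k_2\ge1$, the factors containing $\sigma_1,\sigma_2$ have total modulus at most $e^{-\sigma_1-\sigma_2}$. By the two lemmas and $\rho^4\le24e^\rho$, the integrand of $(\kappa\delta)^{-2}T_{k_1,k_2}[H]$ is bounded by
\[
C^kk_1!\,k_2!\,e^{-\sigma_1-\sigma_2}\prod_\zeta e^{|\zeta|-\theta|\zeta|^2},
\]
where the product is over the $2k$ variables. Parametrize each circle by signed arc length $\tau$ from its point $\zeta_0=\mp c'$, so that $2|\tau|/\pi\le|\zeta-\zeta_0|\le|\tau|$. The bound is then dominated by an integrable function of the $\tau$'s that does not depend on $N$. In particular, for $|z|=1/2$,
\begin{equation}
\label{eq:domination}
\frac{|T_{k_1,k_2}[H]|}{(\kappa\delta)^2(k_1!\,k_2!)^2}\le\frac{C^ke^{-\sigma_1-\sigma_2}}{k_1!\,k_2!}.
\end{equation}
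Dominated convergence now applies to all the integrals and to the sum. The circles tend to the vertical lines $\re\zeta=\mp c'$, oriented upwards on the left and downwards on the right. Reversing the right lines gives the sign $(-1)^k$. So the limit is $\cP(\rx)$, with $\rs_\ell=\rt_\ell+\sigma_\ell$, except that the contours are lines instead of wedges.

Bend the lines into the wedges, starting with those farthest from the imaginary axis, so that no pole is crossed. To justify this on the left, write $\zeta=-c'+y$ with $\pi/2\le|\arg y|\le2\pi/3$. Then $\re y^3\ge0$ and $\re y^2\le-|y|^2/2$, while
\[
\log\rf_\ell(\zeta)=-\tfrac13\gamma_\ell y^3+(\gamma_\ell c'-\tfrac12\chi_\ell)y^2+O(1+|y|).
\]
Thus $\rf_\ell$ has Gaussian decay in the region swept out, and the other factors grow at most polynomially. The right contours are handled by $(\zeta,\rx)\mapsto(-\zeta,-\rx)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lm:f}}

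We have $n_\ell\sim m_\ell/\alpha\sim\gamma_\ell N$, $\delta^2(n_\ell-m_\ell/\alpha)\to\chi_\ell$ and $N\delta^3=\sqrt\alpha/(1+\sqrt\alpha)$. Also
\[
\log\tilde f_\ell(\zeta)=-m_\ell\log(1+\delta\zeta/\sqrt\alpha)+n_\ell\log(1-\delta\zeta)+\kappa t_\ell\zeta.
\]
The coefficient of $\zeta$ is
\begin{equation}
\label{eq:linear}
\kappa t_\ell-\delta\Big(\frac{m_\ell}{\sqrt\alpha}+n_\ell\Big)=\kappa\left(t_\ell-(\sqrt{m_\ell}+\sqrt{n_\ell})^2\right)-\frac\kappa{\sqrt\alpha}\left(\frac{m_\ell-\alpha n_\ell}{\sqrt{m_\ell}+\sqrt{\alpha n_\ell}}\right)^2\to\rt_\ell-\frac{\rx^2}{4\gamma_\ell}.
\end{equation}
The coefficient of $\zeta^2$ is $\frac12\delta^2(m_\ell/\alpha-n_\ell)\to-\chi_\ell/2$, and that of $\zeta^3$ is $-\frac13\delta^3(m_\ell\alpha^{-3/2}+n_\ell)\to-\gamma_\ell/3$. The remainder is $O(N\delta^4)=o(1)$ on compact sets. This proves the convergence.

Now let $w$ lie on one of the circles, and let $w_0=w_c+\kappa\zeta_0$ be the point of that circle with $\zeta_0=\mp c'$. Put $y=|\re w-w_0|$. The radius is less than $1$, so $y\ge|w-w_0|^2/2=\kappa^2|\zeta-\zeta_0|^2/2$. On a left circle $|w+1|$ is constant and $|w|^2=w_0^2+2y$. On a right circle $|w|$ is constant and $|w+1|^2=(1+w_0)^2+2y$. The inequality $1+t\le e^t$ gives, in these two cases,
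\[
\left|\frac{\tilde f_\ell(\zeta)}{\tilde f_\ell(\zeta_0)}\right|\le\exp\left(-\Big(t_\ell-\frac{n_\ell}{w_0^2}\Big)y\right),\qquad
\left|\frac{\tilde f_\ell(\zeta_0)}{\tilde f_\ell(\zeta)}\right|\le\exp\left(-\Big(t_\ell-\frac{m_\ell}{(1+w_0)^2}\Big)y\right).
\]
By~\eqref{eq:linear}, $\kappa^2t_\ell=\delta^2(m_\ell/\sqrt\alpha+n_\ell)/(1+\sqrt\alpha)+o(1)$. The two rates, multiplied by $\kappa^2$, are therefore
\[
\kappa^2t_\ell-\frac{\delta^2n_\ell}{(1+\delta c')^2}\to\frac{\sqrt\alpha\,(2\gamma_\ell c'-\chi_\ell)}{1+\sqrt\alpha},\qquad
\kappa^2t_\ell-\frac{\delta^2m_\ell/\alpha}{(1+\delta c'/\sqrt\alpha)^2}\to\frac{2\gamma_\ell c'+\chi_\ell}{1+\sqrt\alpha}.
\]
Both limits are positive by the choice of $c$. As $\tilde f_\ell(\zeta_0)$ has a finite nonzero limit, the Gaussian bounds follow.

\subsection{Proof of Lemma~\ref{lm:H}}

Put $y_r=\delta^r\rS_r$, so that $|y_r|\le(\delta\rho)^r$. From $w=w_c(1-\delta\zeta)$ we get $S_1=-w_cy_1$ and $S_2=w_c^2(y_2-2y_1)$. Hence
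\begin{equation}
\label{eq:Hscaled}
H/w_c^2=\tfrac12y_1^2(\Pi+1)-(y_1-\tfrac12y_2)(\Pi-1).
\end{equation}
Suppose that $\delta\rho\le1/2$. Then $\Pi=e^\lambda$, where $\lambda=\sum_{r\ge1}y_r/r$ and $|\lambda|\le\log2$. With absolute implied constants, $(\Pi+1)/2=1+O(\delta\rho)$ and
\[
2\,\frac{\Pi-1}{\Pi+1}=2\tanh\frac\lambda2=y_1+\tfrac12y_2+\tfrac13y_3-\tfrac1{12}y_1^3+O\big((\delta\rho)^4\big).
\]
Substituting into~\eqref{eq:Hscaled} gives
\[
H/w_c^2=\tfrac1{12}y_1^4+\tfrac14y_2^2-\tfrac13y_1y_3+O\big((\delta\rho)^5\big)=\delta^4\rH+O\big((\delta\rho)^5\big).
\]
Since $w_c^2\delta^4=(\kappa\delta)^2$, this proves the convergence, and it proves the bound when $\delta\rho\le1/2$. If $\delta\rho>1/2$, we use that the circles are bounded and stay away from $w=0$, so that $|\Pi|\le C^k$. Then~\eqref{eq:Hscaled} gives $|H|\le C^k(\delta\rho+(\delta\rho)^2)\le12\,C^k(\delta\rho)^4$. This completes the proof.

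\end{document}
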